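\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\D}{\mathbf D}
\newcommand{\E}{\mathbf E}
\newcommand{\F}{\mathbf F}
\newcommand{\G}{\mathbf G}
\newcommand{\fre}{\mathfrak e}
\newcommand{\frg}{\mathfrak g}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bW}{\overline W}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Spin}{Spin}

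\begin{document}

\title[Maximal abelian subgroups in type $\E$]{A short classification of the maximal abelian subgroups of compact simple Lie groups of type $\E$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yu's classification of the closed abelian subgroups of $\Aut(\fre_6)$, $\Aut(\fre_7)$ and $\Aut(\fre_8)$ that have finite index in their centralizers, and we determine the Weyl groups of the maximal ones. A counting argument reduces the hardest case in type $\E_8$ to linear algebra over $\bbF_2$. Types $\E_6$ and $\E_7$ are then read off from type $\E_8$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A closed abelian subgroup $F$ of a compact Lie group $G$ with Lie algebra $\frg$ is a \emph{$(\ast)$-subgroup} if
\[\dim\frg^F=\dim F.\tag{$\ast$}\]
Maximal abelian subgroups have this property. So does any closed abelian group containing a $(\ast)$-subgroup, and the two then have the same neutral component. The \emph{Weyl group} of $F$ is $W(F)=N_G(F)/C_G(F)$. We prove the following theorem, which is due to Yu \cite{Yu}.

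\begin{theorem}\label{T}
The groups $\Aut(\fre_8)$, $\Aut(\fre_7)$ and $\Aut(\fre_6)$ have $20$, $21$ and $17$ conjugacy classes of $(\ast)$-subgroups respectively. In each case $14$ classes consist of maximal abelian subgroups. The classes, and the Weyl groups of the maximal ones, are those of Tables \ref{T8}--\ref{T6o}.
\end{theorem}

The proof in \cite{Yu} ascends from $\E_6$ to $\E_8$. It relies on earlier classifications for the projective classical groups, for spin and half-spin groups and $\F_4$ \cite{Yu3}, and for elementary abelian $2$-subgroups \cite{Yu1}. The other treatments known to us cover parts of the theorem. The maximal subgroups in type $\E_6$ are found in \cite{DV}, and the Weyl groups of the infinite ones in \cite{ADG}. The finite maximal subgroups in type $\E_8$ are found in \cite{DE}, using Griess's classification \cite{Gr} for the elementary abelian ones. We use none of these classifications.

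We begin with $\E_8$. The adjoint traces of the elements of a finite $(\ast)$-subgroup sum to zero. In most cases this produces an element whose centralizer has only factors of type $\A$, and such an element determines the subgroup. The main remaining case is that of finite $2$-groups. There a double count shows that, with two exceptions, $F$ contains the centers of eight commuting subgroups $\SU(2)$ (Lemma \ref{L:frame}). Then $F$ is encoded by an affine space of alternating forms of rank two over $\bbF_2$, and these are easily listed. Finally, the classes in $\Aut(\fre_7)$ and $\Aut(\fre_6)$ correspond to the orbits of the groups $W(F)$ on certain subgroups of $F$ of order $2$, $3$ or $4$, and the stabilizers give their Weyl groups. The double count, the affine spaces of forms and this descent are what we believe to be new.

Several ingredients are borrowed. The use of connected centralizers, Levi subgroups and commutator forms follows \cite{BFM,KS,Yu,DE}. Trace counting and commuting subgroups $\SU(2)$ are familiar from work on elementary abelian subgroups \cite{Ad,CS,Gr}. Lemma \ref{L:spin} is the known relation between spin groups and codes \cite{Wo,Yu3}. The groups of Lemma \ref{L:pure} give Hesselink's special pure gradings \cite{He,DEK2}. Lemma \ref{L:rank} was obtained in \cite{DEK1} as a consequence of the classification. We need it beforehand, and prove it by the fractional instanton number argument of gauge theory (see \cite{Wi}).

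Our labels are those of the March 2014 text of \cite{Yu}, with the index $0$ for maximal tori. Four of our Weyl groups are larger than the ones stated there: those of $F_4$ and $F_{18}$ in type $\E_8$, by factors $4$ and $2^7$, and those of $F_{15}$ in type $\E_7$ and $F_4$ in type $\E_6$, by a factor $2$. The last difference is a misprint, as the proof in \cite{Yu} finds our group.

\section{Preliminaries}

We write $T^k$ for a torus of dimension $k$, $n^k$ for $(\bbZ/n)^k$, and $[2^k]$ for a group of order $2^k$. An extension of $Y$ by a normal subgroup $X$ is written $X.Y$, or $X{:}Y$ if it splits. The neutral component of $K$ is $K^\circ$. For a root system $\Psi$ with $-1\in W(\Psi)$ put $\bW(\Psi)=W(\Psi)/\{\pm1\}$.

Let $M$ be a compact simply connected simple group of type $\D$ or $\E$, with maximal torus $T$, and put $T_2=\{t\in T:t^2=1\}$. The \emph{type} of $x\in M$ is the root system of its centralizer $M^x$, and its \emph{trace} is that of $\Ad x$. A \emph{root involution} is a conjugate of $\alpha^\vee(-1)$ for a root $\alpha$. We use the following standard facts; see \cite{Bou}, and \cite[Chapter 2]{EK} for (d).

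\begin{enumerate}
\item[(a)] Every $M^x$ is connected, so two commuting elements lie in a maximal torus. The classes of elements $x$ with $M^x$ semisimple correspond to the nodes of the extended Dynkin diagram. If the node has mark $n$, then $Z(M^x)/Z(M)$ has order $n$ and is generated by $x$. The other nodes $\alpha_j$, with marks $n_j$, form the diagram of $M^x$. The kernel of its universal covering has order $n$ and is generated by $\exp(\frac{2\pi i}{n}\sum n_j\alpha_j^\vee)$.

\item[(b)] The centralizer of a torus in $M$ is connected and has simply connected derived group. In type $\E_8$ its center is connected.

\item[(c)] In types $\D_6$, $\E_7$, $\E_8$ the elements inverting $T$ form a coset $\nu T$, which is a single $T$-conjugacy class. They have central square and trace $-\rank M$. Root involutions have trace $2$, $5$, $24$ respectively.

\item[(d)] Let $V$ be a finite abelian group. A homomorphism $V\to\PU(d)$ defines an alternating bicharacter $\beta$ by commutators of lifts, and $\mathfrak{su}(d)^V=0$ if and only if $|V/\rad\beta|=d^2$. Every $\beta$ with this property arises from a homomorphism, unique up to conjugacy. Its kernel is $\rad\beta$ and its image is its own centralizer.

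\item[(e)] All isometries of the $\E_8$ lattice $Q$ lie in $W(\E_8)$. On $T_2=Q/2Q$ this group induces the full orthogonal group of the split quadratic form $q(v)=(v,v)/2$. The vectors with $q=1$ are the classes of the roots.
\end{enumerate}

\begin{lemma}\label{L:A}
Let $H=\prod_i\SU(d_i)/D$ with $D$ central. The conjugacy classes of finite $(\ast)$-subgroups $F\supset Z(H)$ correspond to the isomorphism classes of pairs $(V,\beta)$, where $V$ is a finite abelian group and $\beta=(\beta_i):V\times V\to D$ is a nondegenerate alternating bicharacter with $|V/\rad\beta_i|=d_i^2$. Here $V=F/Z(H)$. The group $N_H(F)$ induces all of $\Aut(V,\beta)$, and
\begin{equation}\label{E:order}
|N_H(F)/F|=|\Aut(V,\beta)|\cdot\textstyle\prod_i d_i^2\big/|V|.
\end{equation}
\end{lemma}

\begin{proof}
An abelian subgroup $V\subset\prod\PU(d_i)$ has abelian preimage in $H$ exactly when its commutator form takes values in $D$. Now apply (d) to each factor. The centralizer of $V$ is the product of its projections, which gives \eqref{E:order}.
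\end{proof}

\begin{lemma}\label{L:node}
Let $A\supset Z(M)$ be a finite $(\ast)$-subgroup of $M$. Its elements have semisimple centralizers and their traces sum to zero. The types $2\A_1+\A_3$ in $\D_5$, $\A_5+\A_1$ in $\E_6$ and $\A_5+\A_2$ in $\E_7$ do not occur. For each type below there is exactly one class of groups $A$ containing an element $x$ of that type, and $A/Z(M^x)\cong U\times U$.
\[\begin{array}{ccc|ccc|ccc}
M&\text{type}&U&M&\text{type}&U&M&\text{type}&U\\ \hline
\D_4&4\A_1&2&\E_7&\A_7&2^3&\E_8&\A_5+\A_2+\A_1&6\\
\D_6&2\A_3&2^2&\E_7&2\A_3+\A_1&4&\E_8&\A_8&3^2\\
\E_6&3\A_2&3&\E_8&2\A_4&5&\E_8&\A_7+\A_1&4\times2
\end{array}\]
This group $A$ is maximal abelian. Its Weyl group is transitive on its elements of the given type, and the stabilizer of $x$ has order \eqref{E:order}, with $H=M^x$.
\end{lemma}

\begin{proof}
Since $A\subset M^x$, it centralizes $Z(M^x)$, which is therefore finite. The average trace is the dimension of the fixed subalgebra, which is zero.

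In the cases listed, $A\supset Z(M^x)$ by (a), and Lemma \ref{L:A} applies with $D$ cyclic of order $n$. A nondegenerate alternating form with values in $D$ is the standard form on $U\times U$, for a unique $U$ with $nU=0$. Let $k_i$ be the greatest common divisor of $n$ and the marks of the factor $\SU(d_i)$. The image of $D$ in this factor has order $n/k_i$, so the conditions of Lemma \ref{L:A} read $|k_iU|=d_i$. In the three excluded cases all $k_i$ equal $1$ and the $d_i$ differ, so there is no solution. In the others the only solution is the one displayed.

An abelian group containing $A$ satisfies the same hypotheses, so it has the same order. Each displayed type belongs to a single node, so uniqueness up to conjugacy in $M^x$ gives transitivity.
\end{proof}

\begin{lemma}\label{L:spin}
Let $n\geq4$. Up to conjugacy, the finite $(\ast)$-subgroups of $\Spin(2n)$ containing the center are the groups $\{\pm e_J:J\in C\}$ of Clifford monomials, where $C\subset\bbF_2^{2n}$ is a self-orthogonal code that contains the all-one word $\mathbf 1$ and whose coordinate functionals are distinct. Such a code has no word of weight $2$. The Weyl group has order $\frac12|C|\,|\Aut C|$.
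\end{lemma}

\begin{proof}
An abelian subgroup of $\SO(2n)$ fixes no nonzero skew matrix exactly when $\mathbb R^{2n}$ is a sum of distinct real characters. Even monomials $e_J,e_K$ commute exactly when $|J\cap K|$ is even. A word of weight $2$ would make two coordinates equal. The normalizer consists of the lifts of the signed permutation matrices of determinant $1$ preserving $C$, and the diagonal ones act through all characters of $C/\langle\mathbf 1\rangle$.
\end{proof}

\begin{lemma}\label{L:torus}
In types $\Psi=\D_6,\E_7,\E_8$ the group $A=\langle T_2,\nu\rangle$ is a finite $(\ast)$-subgroup containing $Z(M)$. Its root involutions are the elements $\alpha^\vee(-1)$, and its Weyl group is $T_2{:}\bW(\Psi)$.
\end{lemma}

\begin{proof}
No root is trivial on $T_2$, so $C_M(T_2)^\circ=T$ and $(\ast)$ holds. By (c) the root involutions of $A$ lie in $T_2$. They generate it, so $N_M(A)\subset N_M(T)$. Again by (c), the centralizer of $\nu$ in $N_M(T)$ maps onto $W(\Psi)$, while $t\in T$ conjugates $\nu$ to $t^2\nu$. An element of $W(\Psi)$ that is trivial on $T_2$ sends each root to itself or its negative, so it is $\pm1$.
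\end{proof}

\section{Simple Lie group of type $\E_8$}

From now on $G=\Aut(\fre_8)$, which is connected and simply connected. This section establishes Table \ref{T8}. In all tables $X=2^3{:}\GL_3(2)$.

\begin{table}[ht]
\caption{The $(\ast)$-subgroups of $\Aut(\fre_8)$.}\label{T8}
$\begin{array}{lll}
F&\cong&W(F)\\ \hline
F_0&T^8&W(\E_8)\\
F_1&5^3&\SL_3(5)\\
F_2&6^3&\SL_3(\bbZ/6)\\
F_3&3^5&3^4{:}\GSp_4(3)\\
F_4&4^3\times2^2&2^{10}.(2^6{:}(S_3\times S_3))\\
F_5&2^8&2^{12}{:}(S_3\times(\GL_3(2)\wr2))\\
F_8&4\times2^6&[2^{17}].(S_3\wr2)\\
F_9&2^9&2^8{:}\bW(\E_8)\\
F_{14}&T^4\times2^3&(2^6{:}\GL_3(2)).W(\F_4)\\
F_{15}&T^2\times2^5&(2^6{:}\bW(\D_6)).W(\B_2)\\
F_{16}&T^1\times2^6&(X\wr2)\times2\\
F_{17}&T^2\times3^3&(3^3{:}\SL_3(3)).W(\G_2)\\
F_{18}&T^1\times2^7&(2^7{:}\bW(\E_7))\times2\\
F_{19}&T^1\times4^3&(2^3{:}\SL_3(\bbZ/4))\times2\\ \hline
F_7,\ F_6,\ F_{10},\ F_{12}&2^8,\ 2^7,\ 2^6,\ 2^5&\text{not maximal}\\
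F_{11},\ F_{13}&4\times2^5,\ 4\times2^4&\text{not maximal}
\end{array}$
\end{table}

We first treat finite $(\ast)$-subgroups $F$. Let $F_1,F_2,F_3,F_4$ be the groups of Lemma \ref{L:node} for the types $2\A_4$, $\A_5+\A_2+\A_1$, $\A_8$, $\A_7+\A_1$. Put $\Omega=\{x\in F:x^2=1\}$, and let $\Sigma$ be the set of root involutions in $F$. By (a) the nontrivial elements of $F$ are among the following. The traces we need are computed from the dimensions of the centralizers; an element of type $\D_5+\A_3$ has square of type $\D_8$.
\[\begin{array}{ccr|ccr}
\text{order}&\text{type}&\text{trace}&\text{order}&\text{type}&\text{trace}\\ \hline
2&\E_7+\A_1&24&4&\D_5+\A_3&0\\
2&\D_8&-8&4&\A_7+\A_1&\\
3&\E_6+\A_2&5&5&2\A_4&\\
3&\A_8&-4&6&\A_5+\A_2+\A_1&
\end{array}\]

\begin{prop}\label{P:first}
A finite $(\ast)$-subgroup $F$ that is not conjugate to $F_1$, $F_2$, $F_3$ or $F_4$ is a $2$-group. Moreover $\Omega$ is then a $(\ast)$-subgroup, and
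\begin{equation}\label{E:count}|\Sigma|=\tfrac14|\Omega|-8.\end{equation}
\end{prop}

\begin{proof}
There are no elements of order $5$ or $6$, so $F$ is a $2$-group or a $3$-group. A $3$-group would contain an element of negative trace and be conjugate to $F_3$. The elements of order $4$ have trace zero, so the traces already sum to zero on $\Omega$. That is, $248+24|\Sigma|-8(|\Omega|-1-|\Sigma|)=0$.
\end{proof}

\begin{prop}\label{P:Wodd}
The groups $F_1,F_2,F_3$ and their Weyl groups are as in Table \ref{T8}.
\end{prop}

\begin{proof}
The isomorphism types follow from Lemma \ref{L:node} and the possible orders of elements. For $F\cong n^3$, $n=5,6$, the stabilizer in $W(F)$ of an element $x$ of order $n$ induces $\SL_2(\bbZ/n)$ on $F/\langle x\rangle$, with kernel of order $n^2$ by \eqref{E:order}. It is therefore the stabilizer of $x$ in $\SL_3(\bbZ/n)$. These stabilizers generate $\SL_3(\bbZ/n)$, which is transitive on the elements $x$.

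By the trace sum, $F_3$ has $162$ elements of type $\A_8$ and $80$ of type $\E_6+\A_2$. The stabilizer of an element $x$ of the first type is $\Sp_4(3)$. Its central involution gives a splitting $F_3=\langle x\rangle\times V$, and its orbits of length $80$ are the sets $x^i(V-\{1\})$. Only $V-\{1\}$ is closed under inversion, so it is the set of elements of the second type. The subgroup of $W(F_3)$ acting trivially on $F_3/V$ is a transitive group of affine maps of $xV$. Its order is divisible by $3^8$, and $|\GL_4(3)|$ is not. It thus contains a nontrivial translation, and so all translations. Finally, an element inverting $x$ acts on $G^x\cong\SU(9)/(\bbZ/3)$ by an outer automorphism, so it inverts $\beta$.
\end{proof}

For a totally singular subspace $R\subset T_2$ of dimension $0,1,2,3,4$, denote the group $\langle R^\perp,\nu\rangle$ by $F_9,F_7,F_6,F_{10},F_{12}$ respectively. Its class depends only on $\dim R$, by (c), (e) and Witt's theorem. Its root involutions are the vectors of $R^\perp$ with $q=1$.

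\begin{lemma}\label{L:pure}
These are exactly the finite $(\ast)$-subgroups having a subgroup $A$ of index $2$ with $\dim\frg^A\geq8$.
\end{lemma}

\begin{proof}
An element $y\notin A$ acts on $\frg^A$ as $-1$. So $\frg^A$ is abelian, and we may take it to be the Lie algebra of $T$. Then $y\in\nu T$ and $A\subset T_2$. For $A\subset T_2$, the condition $C_G(A)^\circ=T$ says that $A^\perp$ contains no class of a root.
\end{proof}

The centralizer of an involution of type $\D_8$ is $\Spin(16)/\langle e_1\cdots e_{16}\rangle$. Index the coordinates by $\bbF_2^4$. Let $F_{13}\cong4\times2^4$ be the image of the group of Lemma \ref{L:spin} for the code spanned by the affine functions and $x_1x_2+x_3x_4$.

\begin{prop}\label{P:noroot}
In Proposition \ref{P:first}, if $\Sigma$ is empty then $F$ is conjugate to $F_{12}$ or $F_{13}$.
\end{prop}

\begin{proof}
By \eqref{E:count}, $|\Omega|=32$. A hyperplane $A\subset\Omega$ has $\dim\frg^A=(248-15\cdot8)/16=8$, so $\Omega$ is conjugate to $F_{12}$.

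Suppose $x\in F$ has order $4$. Then $G^x=(\Spin(10)\times\Spin(6))/D\subset G^{x^2}$, where $D$ maps isomorphically onto the center of $\Spin(6)=\SU(4)$. By (d), $F$ and $\Omega$ have the same image in $\PU(4)$, and this has exponent $2$. So commutators of lifts lie in the subgroup $\langle(-1,-1)\rangle$ of $D$, and the preimage of $F$ in $\Spin(16)$ is abelian.

Let $C$ be its code. The code $C_0$ of $\Omega$ consists of the words of weight divisible by $4$, and has index $2$ in $C$. As $|C_0|=32$, the $16$ distinct coordinates are all the functionals on $C_0$ with value $1$ at $\mathbf 1$. Hence $C_0$ is the code of affine functions on $\bbF_2^4$. Its dual consists of the polynomials of degree at most $2$. Such a polynomial has weight $2$ modulo $4$ exactly when its alternating form is nondegenerate. So $C$ is unique up to $\GL_4(2)$.
\end{proof}

For a root involution $z$, let $\Delta_z\cong\SU(2)$ be the factor of $G^z$ with center $\langle z\rangle$, and put $K_z=C_G(\Delta_z)$. If $x^2=1$ and $x$ commutes with $z$, then
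\begin{equation}\label{E:flip}
x\in K_z\iff\text{exactly one of $x$, $xz$ is a root involution.}
\end{equation}
Indeed, we may take $x,z\in T_2$, where $q(x+z)+q(x)=1+(x,z)$. Call two commuting root involutions $s,z$ \emph{adjacent} if $sz$ is a root involution, or equivalently if $s\notin K_z$. If they are distinct and not adjacent, their roots are orthogonal, so $\Delta_s$ and $\Delta_z$ commute. A \emph{frame} is a set $\Phi$ of eight root involutions forming the complement of a hyperplane in a group $2^4$. It is an affine space of dimension $3$ over $\bbF_2$, and no two of its elements are adjacent.

\begin{lemma}\label{L:frame}
In Proposition \ref{P:first}, if $\Sigma$ is not empty then it contains a frame.
\end{lemma}

\begin{proof}
Put $N=|\Omega|$. For $z\in\Sigma$ the image of $\Omega$ in $\Aut\Delta_z=\PU(2)$ has order $4$, by (d). By \eqref{E:flip}, half of $\Omega\cap K_z$ lies in $\Sigma$. So $|\Sigma\cap K_z|=N/8$, and by \eqref{E:count} the element $z$ has $N/8-8$ neighbors in $\Sigma$.

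Let $\Phi\subset\Sigma$ be maximal with no two elements adjacent, and put $k=|\Phi|$. By \eqref{E:flip}, $\Sigma\cap\langle\Phi\rangle$ consists of the products of an odd number of elements of $\Phi$, and is the complement of a hyperplane. By maximality it equals $\Phi$. For $s\in\Sigma-\Phi$ the set $\Phi\cap K_s$ is empty or a proper affine subspace, so $s$ has at least $k/2$ neighbors in $\Phi$. Counting the adjacent pairs between $\Phi$ and $\Sigma-\Phi$ gives
\[\Big(\frac N4-8-k\Big)\frac k2\leq k\Big(\frac N8-8\Big),\]
that is, $k\geq8$. The groups $\Delta_z$, $z\in\Phi$, commute, so $k\leq\rank G=8$.
\end{proof}

Frames exist, for instance in $F_9$. Given a frame $\Phi$, put $H=\prod_{z\in\Phi}\Delta_z$. It has rank $8$ and $\SU(2)$ has no outer automorphism, so $H=C_G(\Phi)$. A subset of $\Phi$ has product $1$ exactly when it is empty, a plane or $\Phi$. Thus $H=\SU(2)^\Phi/D$, where $D\subset\bbF_2^\Phi$ is the space of affine functions. In particular an affine bijection between two frames gives an isometry between the cocharacter lattices of two maximal tori. By (e) it is induced by an element of $G$.

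Apply Lemma \ref{L:A} to a finite $(\ast)$-subgroup $F\supset\Phi$. Then $V=F/\langle\Phi\rangle$ is a vector space over $\bbF_2$, and each $\beta_z\in\Lambda^2V^*$ has rank $2$. We write $ef$ for $e\wedge f$ and call $\langle e,f\rangle\subset V^*$ the \emph{plane} of this form. To say that $\beta$ takes values in $D$ is to say that $z\mapsto\beta_z$ is an affine map. Up to affine permutations of $\Phi$, this map is determined by its image $B$. We conclude:
\begin{quote}
Conjugacy classes of pairs $(F,\Phi)$ correspond to isomorphism classes of pairs $(V,B)$, where $B\subset\Lambda^2V^*$ is an affine subspace of dimension at most $3$, consisting of forms of rank $2$ whose planes span $V^*$.
\end{quote}

\begin{prop}\label{P:framed}
There are eight classes of finite $(\ast)$-subgroups containing a frame. They are $F_6,F_7,F_9,F_{10}$ and the following, where the $e_i$ form a basis of $V^*$:
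\[\begin{array}{ll}
F_{11}:&B=\{e_1e_2,e_2e_3\}+\langle e_1e_3\rangle,\\
F_5:&B=\{e_1e_2,e_3e_4\},\\
F_8:&B=\{e_1e_2,e_3e_4\}+\langle e_1e_3\rangle,\\
F_4:&B=\{e_1e_2,e_3e_4\}+\langle e_1e_3,e_1e_4\rangle.
\end{array}\]
Hence $F_1,\dots,F_{13}$ represent the classes of finite $(\ast)$-subgroups, and the maximal ones are as in Table \ref{T8}.
\end{prop}

\begin{proof}
Suppose that any two of the planes meet nontrivially. Then they have a common vector $e\neq0$, or else they lie in a space of dimension $3$. In the first case $\ker e\subset F$ centralizes a circle in each $\Delta_z$, and Lemma \ref{L:pure} applies. Conversely $F_6,F_7,F_9,F_{10}$ contain frames by Lemma \ref{L:frame}. If there is no common vector, then $\dim V=3$ and $B$ spans $\Lambda^2V^*$. So $B$ is the complement of a hyperplane, which is the case $F_{11}$.

Otherwise $B$ contains forms $b,b'$ with planes $P,P'$ such that $P\cap P'=0$. The form $\omega=b+b'$ has rank $4$ and $B+\omega=B$. For any $c\in B$, the decomposition $\omega=c+(c+\omega)$ into forms of rank $2$ shows that the plane of $c$ lies in $P\oplus P'$. So $V^*=P\oplus P'$. Write $c=\lambda b+\lambda'b'+\gamma$ with $\gamma\in P\otimes P'$. Its Pfaffian is $\lambda\lambda'+\det\gamma$. This vanishes for both $c$ and $c+\omega$, so $\lambda+\lambda'=1$ and $\det\gamma=0$. Thus $B=\{b,b'\}+\mathcal N$ for a linear space $\mathcal N$ of singular $2\times2$ matrices. Up to transposition, such a space is zero, a line, or the space of all matrices with image in a given line. This gives the last three cases.

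To identify the groups, call $\{z\in\Phi:x\notin K_z\}$ the \emph{support} of $x\in F$. It depends only on the image $v=(v_i)\in V$, and its product is $x^2$. An element with support $\Phi$ inverts a maximal torus of $H$, so it is an involution outside $\Sigma$. In $F_{11}$, four nonzero vectors have a support of size $6$ and three have support $\Phi$. So $F_{11}\cong4\times2^5$ and $\Sigma=\Phi$.

In the last three cases let $\pi,\pi'\subset\Phi$ be the preimages of $b+\mathcal N$ and $b'+\mathcal N$. The planes of the forms on $\pi$ and on $\pi'$ are respectively
\[\langle e_1,\ e_2+\lambda e_3+\mu e_4\rangle,\qquad\langle e_3+\mu e_1,\ e_4+\lambda e_1\rangle\qquad(\lambda e_1e_3+\mu e_1e_4\in\mathcal N).\]
The supports of the nonzero vectors are therefore as follows.
\begin{itemize}
\item $F_5$: three have support $\pi$, three have $\pi'$, and the rest have $\Phi$.
\item $F_8$: those with $v_1\neq v_3$ have a support of size $6$, one has support $\pi$, one has $\pi'$, and the rest have $\Phi$.
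\item $F_4$: if $v_1=1$ the support omits one point of $\pi'$. If $v_1=0$ and $(v_3,v_4)\neq0$ it omits two points of $\pi$. The remaining vector has support $\pi$.
\end{itemize}
So the groups are $2^8$, $4\times2^6$ and $4^3\times2^2$. In the last one some root involution is a square. It therefore has an element of type $\A_7+\A_1$ and is the group $F_4$ defined earlier.

By \eqref{E:flip}, a coset of $\langle\Phi\rangle$ with support $\pi$ or $\pi'$ contains exactly $8$ root involutions. So $F_5$ is generated by root involutions, whereas those of $F_9$ lie in a torus. Hence $F_5$ is not conjugate to a subgroup of $F_9$, in particular not to $F_7$. No other two groups in the list are isomorphic. Comparing orders and exponents shows that $F_5,F_8,F_9$ are maximal. The other groups of Lemma \ref{L:pure} lie in $F_9$. The group $F_{11}$ is the subgroup $v_2=v_4$ of $F_8$. The group $F_{13}$ is not maximal because its code is not self-dual.
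\end{proof}

Lemma \ref{L:torus} gives $W(F_9)$. For $F=F_5,F_8,F_4$ put $R=\{zz':z,z'\in\pi\}$. This group has order $4$, and $\pi'$ gives the same group. Let $\Sigma_1$ consist of $\pi$ and the root involutions with support $\pi$, and define $\Sigma_2$ likewise from $\pi'$. By the last proof, $\Sigma=\Sigma_1\sqcup\Sigma_2$, with sizes $28+28$, $12+12$ and $12+4$ respectively. Put $\Omega_i=R\cup\Sigma_i$.

\begin{prop}\label{P:Wframed}
The $\Omega_i$ are subgroups, and $W(F)$ preserves $\{\Omega_1,\Omega_2\}$. If $|\Sigma_i|>4$, every automorphism of $\Omega_i$ fixing $R$ pointwise is induced by an element of $W(F)$ fixing the other subgroup pointwise. Moreover:
\begin{enumerate}
\item $W(F_5)$ is the full stabilizer of $\{\Omega_1,\Omega_2\}$ in $\Aut F_5$.
\item $W(F_8)$ has order $9\cdot2^{20}$ and induces $S_3\wr2$ on $\Omega_1/R\times\Omega_2/R$.
\item $W(F_4)$ induces on $\Omega=\Omega_1\Omega_2$ the full stabilizer $2^6{:}(S_3\times S_3)$ of $\Omega_1$ and $\Omega_2$. The kernel is
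\[Y=\mathfrak{sl}(\Omega_2)\oplus(e_1\otimes\Gamma)\subset\Hom(F_4/\Omega,\Omega),\qquad Y\cong2^{10}.\]
Here $F_4/\Omega$ is identified with $\Omega_2$ by squaring, $\mathfrak{sl}$ denotes the maps of trace zero, and $\Gamma$ is any complement to $R$ in $\Omega_1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $s\in\Sigma$, and let $\chi:F\to\bbF_2$ be a homomorphism vanishing on $F\cap K_s$. The \emph{transvection} $x\mapsto xs^{\chi(x)}$ with center $s$ is induced by an element of $\Delta_s$ lying over the image of $F$ in $\PU(2)$. The supports show that no element of $\Sigma_1$ is adjacent to one of $\Sigma_2$. So the transvections with center in $\Sigma_1$ fix $\Omega_2$ pointwise and preserve $\Sigma_1$.

For $z\in\pi$, the elements of $\Sigma_1$ not adjacent to $z$ form $\pi=zR$. For any $s\in\Sigma_1-\pi$, two transvections map $z\mapsto zs\mapsto s$. So the elements of $\Sigma_1$ not adjacent to $s$ form $sR$. The product of two adjacent elements of $\Sigma_1$ is the image of one of them under a transvection, so it lies in $\Sigma_1$. Hence $\Omega_1$ is a group and $\Omega_1\cap K_s=\langle R,s\rangle$. We thus obtain all transvections of $\Omega_1$ that fix $R$ and have center outside $R$. They generate $\Hom(\Omega_1/R,R){:}\GL(\Omega_1/R)$. The same holds for $\Omega_2$ if $|\Sigma_2|>4$. The pair $\{\Sigma_1,\Sigma_2\}$ is determined by adjacency, so it is preserved.

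The frames in $F$ are the unions of a coset of $R$ in $\Sigma_1$ with one in $\Sigma_2$, and the transvections permute them transitively. The stabilizer of $\Phi$ in $W(F)$ induces all pairs $(a,g)$, with $a$ an affine permutation of $\Phi$ and $g\in\GL(V)$, such that $g\beta_z=\beta_{a(z)}$. Since $F$ is maximal abelian, \eqref{E:order} shows that the kernel has order $4^8/16=2^{12}$.

(1) The pairs $(a,g)$ induce $\GL(R)$ while preserving $\pi$, and one of them exchanges $\pi$ and $\pi'$. As $F_5=\Omega_1\Omega_2$, the claim follows.

(2) The stabilizer of $B$ in $\GL(V)$ has order $32$. It is generated by the exchange $(e_1,e_2)\leftrightarrow(e_3,e_4)$ and the additions of elements of $\langle e_1,e_3\rangle$ to $e_2$ and $e_4$. Each $g$ occurs with $8$ permutations $a$, and there are $9$ frames. So $|W(F_8)|=9\cdot32\cdot8\cdot2^{12}$.

(3) The stabilizer of $B$ is that of the flag $\langle e_1\rangle\subset\langle e_1,e_3,e_4\rangle$. It has order $192$ and induces $S_4$ on $\pi'$. Together with the transvections this gives the stated image. Here $g$ determines $a$ and there are $3$ frames. So $|W(F_4)|=3\cdot192\cdot2^{12}$, and the kernel has order $2^{10}$.

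For $z\in\pi'$, the group $K_z$ contains $\Omega$ and the square roots of $z$ in $F_4$. So the transvections with center $z$ are the maps $\chi\otimes z$ with $\chi\in\Omega_2^*$ and $\chi(z)=0$. As $\pi'$ consists of a basis of $\Omega_2$ and its sum, they span $\mathfrak{sl}(\Omega_2)$. The character $e_1$ is invariant, because $e_1(x)=1$ exactly when $x^2\in\Sigma$. So $e_1\otimes s$ lies in $W(F_4)$ for all $s\in\Sigma_1$, since it does for $s\in\pi$. This accounts for $2^{10}$ elements.
\end{proof}

We now turn to subgroups of positive dimension. For any $(\ast)$-subgroup $F$ put $L=C_G(F^\circ)$, $M=[L,L]$ and $A=F\cap M$, and let $\Psi$ be the root system of $M$. By (b) and $(\ast)$, $F^\circ=Z(L)$. Hence
\[F=F^\circ A\cong F^\circ\times A/Z(M),\]
and $A\supset Z(M)$ is a finite $(\ast)$-subgroup of $M$. Conversely, every such $A$ in the derived group of a Levi subgroup gives a $(\ast)$-subgroup of $G$.

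\begin{prop}\label{P:infinite}
There are seven classes of $(\ast)$-subgroups of positive dimension. They are $F_0$ and $F_{14},\dots,F_{19}$, with $\Psi=\emptyset$ and $\Psi=\D_4,\D_6,\D_7,\E_6,\E_7,\E_7$. All are maximal abelian.
\end{prop}

\begin{proof}
Abelian subgroups of $\SU(d)$ lie in tori, so the simply connected group $M$ has no factor of type $\A$. Assume $\Psi\neq\emptyset$. Then $A$ has an element of negative trace, and we apply Lemma \ref{L:node}.

In $\D_5$ no noncentral type is available. In $\D_4$ and $\E_6$ the only ones are $4\A_1$ and $3\A_2$. In $\D_6$ and $\E_7$ the types $2\A_1+\D_4$ and $\A_1+\D_6$ have traces $2$ and $5$. This leaves $2\A_3$ in $\D_6$, and $\A_7$ or $2\A_3+\A_1$ in $\E_7$. We obtain $F_{14},F_{17},F_{15},F_{18},F_{19}$ in this order. For $F_{15}$ and $F_{18}$, uniqueness identifies $A$ with the group of Lemma \ref{L:torus}.

Let $\Psi=\D_7$, and let $C$ be the code of $A$. Then $C=C_0\oplus\langle\mathbf 1\rangle$, where the words of $C_0$ have weight $0$, $4$ or $8$. Put $N=|C_0|$, and let $a$ be the number of words of weight $4$. The representation of $C_0$ on $\mathbb R^{14}$ by sign changes is multiplicity free, so
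\[196+36a+4(N-1-a)=14N,\qquad 14+6a-2(N-1-a)\in\{0,N\}.\]
By the first equation the second expression equals $N/2-32$. Hence $N=64$ and $a=14$. If no two words of weight $4$ were disjoint, they would form with $0$ a group of order $15$. So two are disjoint, and $A$ lies in $\Spin(4)\Spin(4)\Spin(6)$ and contains its center. In Lemma \ref{L:A} we then have $\beta=(\beta_1,\beta_1,\beta_2,\beta_2,\beta_1\beta_2)$ with $d_i=2,2,2,2,4$. This forces $V=V/\rad\beta_1\times V/\rad\beta_2$, so $A$ is unique up to conjugacy, and hence maximal. It exists: take for $C_0$ the sum of two copies of the simplex code of length $7$ and dimension $3$.
\end{proof}

Let $W'$ be the Weyl group of $A$ in $M$, and put $W^\circ=N_G(L)/L$. For $F_{16}$, let $B_1,B_2\cong2^4$ be the groups $\{\pm e_J\}$ of the two simplex codes.

\begin{prop}\label{P:Winfinite}
We have $W(F)=W'.W^\circ$, with the values given in Table \ref{T8}.
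\end{prop}

\begin{proof}
The kernel of the action of $W(F)$ on $F^\circ$ is $W'$. The image is all of $W^\circ$, because the class of $A$ in $M$ is determined by $|A|$. For $\Psi\neq\emptyset$ the lattice orthogonal to $\Psi$ has type $\D_4$, $2\A_1$ or $\A_2$, or has rank one. Each of its isometries extends to $Q$, after matching its action on the discriminant group by a diagram automorphism of $\Psi$. So $W^\circ$ is $W(\F_4)$, $W(\B_2)$, $W(\G_2)$ or $\{\pm1\}$.

Lemma \ref{L:torus} gives $W'$ for $F_{15}$ and $F_{18}$. For $F_{14},F_{17},F_{19}$, the orders of the elements show that $A=Z(M)\times n^3$ with $n=2,3,4$. By Lemma \ref{L:node}, $|W'|$ is respectively
\[28\cdot6\cdot2^6,\qquad78\cdot24\cdot3^4,\qquad112\cdot48\cdot2^6.\]
Now $W'$ fixes $Z(M)$, so it lies in $\Hom(n^3,Z(M)){:}\GL_3(\bbZ/n)$. Its index is $1,2,2$, and the only subgroup of index $2$ is defined by $\det=1$.

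For $F_{16}$ we have $A=Z(M)B_1B_2$, and the root involutions of $M$ in $A$ form $(B_1\cup B_2)-\{\pm1\}$. So $W'$ embeds in the stabilizer $X\wr2$ of $\{B_1,B_2\}$ in $\Aut(B_1B_2)$. By Lemma \ref{L:spin} the orders agree. It follows that $W(F_{16})$ contains an element inverting $F^\circ$ and fixing $B_1B_2$, which gives the direct factor $2$. For $F_{18}$ and $F_{19}$ this factor comes from the $\SU(2)$ centralizing $M$.
\end{proof}

\section{Connected simple Lie groups of type $\E_7$ and $\E_6$}

Let $p=2$ or $3$, and put $\fre=\fre_{9-p}$. Let $\Delta\cong\SU(p)$ be the subgroup of $G$ belonging to a subsystem $\A_{p-1}$, and put $\Gamma=Z(\Delta)$. Then $C_G(\Gamma)=E\Delta$, where $E$ is simply connected with Lie algebra $\fre$ and $E\cap\Delta=Z(E)=\Gamma$. For $p=3$ the element $\nu$ induces an outer automorphism of $E$. So in both cases
\[N_G(\Gamma)/\Delta=\Aut(\fre).\]
On an abelian subgroup $\bar F\subset\Int(\fre)$, commutators of lifts to $E$ define an alternating form $m$ with values in $\Gamma$.

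\begin{lemma}\label{L:rank}
The form $m$ has rank at most $2$.
\end{lemma}

\begin{proof}
Put $K=\Int(\fre)$. If the rank is larger, four elements of a symplectic basis define a flat $K$-bundle $\mathcal P$ on $T^4$ whose obstruction class in $H^2(T^4,\pi_1K)$ is the reduction of $u=a_1a_2+a_3a_4$. Here the $a_i$ are a basis of $H^1(T^4,\bbZ)$, and the generator of $\pi_1K$ is represented by a minuscule cocharacter $\lambda$. Let $\mathcal P'$ be induced by $\lambda$ from the circle bundle with Chern class $u$. It has the same obstruction class. Since $\pi_2K=0$, the two bundles agree on the $3$-skeleton, so they differ by an element of $\pi_3K$ on the top cell.

Let $\kappa\in H^4(BK,\mathbb Q)$ correspond to the quadratic form $(v,v)/2$, where coroots have norm $2$. On a root subgroup $\SU(2)$ it restricts to $-c_2$, and this subgroup generates $\pi_3K$ \cite{Bo}. So, modulo $\bbZ$,
\[\kappa(\mathcal P)\equiv\kappa(\mathcal P')=\tfrac12(\lambda,\lambda)\,u^2[T^4]=(\lambda,\lambda).\]
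This is $3/2$ for $\E_7$ and $4/3$ for $\E_6$. But $\kappa(\mathcal P)=0$, since $\mathcal P$ is flat.
\end{proof}

Let $F\supset\Gamma$ be a $(\ast)$-subgroup of $G$. Let $\bar F$ and $P$ be its images under the two projections of $C_G(\Gamma)/\Gamma=\Int(\fre)\times\PU(p)$. Since $\frg^F=\fre^{\bar F}\oplus\mathfrak{su}(p)^P$, both are $(\ast)$-subgroups and $F/\Gamma\supset\bar F^\circ\times P^\circ$. If the commutator form $m_P$ of $P$ is trivial, then $P$ is a maximal torus, and we say that $\Gamma$ is of the \emph{first kind} in $F$. Otherwise $P$ contains a self-centralizing group $p^2$ and equals it. We then say that $\Gamma$ is of the \emph{second kind}.

\begin{prop}\label{P:descent}
The map $(F,\Gamma)\mapsto\bar F$ is a bijection from $G$-classes of such pairs to $\Aut(\fre)$-classes of $(\ast)$-subgroups of $\Int(\fre)$. The Weyl group $W(\bar F)$ in $\Aut(\fre)$ is the group induced on $\bar F$ by the stabilizer $W(F)_\Gamma$. If $\bar F$ is maximal abelian, then $W(\bar F)=W(F)_\Gamma/W_\Delta$, where $W_\Delta$ is induced by $N_\Delta(F)$. The group $W_\Delta$ is $S_p$ for the first kind and $\Hom(P,\Gamma)\cong p^2$ for the second.
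\end{prop}

\begin{proof}
We show that each $\bar F$ comes from a group $F$, unique up to conjugation by $\Delta$. Commutativity of $F$ means that $m\,m_P=1$ on $F/\Gamma$. If $m=1$, the solutions are $F/\Gamma=\bar F\times P$, with $P$ a maximal torus. If $m\neq1$, then $m_P$ is nondegenerate. So the solutions are the graphs of the surjections $\bar F\to P$ that pull $m_P$ back to $m^{-1}$. By Lemma \ref{L:rank} and (d) they exist and are conjugate under $\Delta$.

This proves the bijection. It also shows that every element normalizing $\bar F$ lifts to one normalizing $F$. If $\bar F$ is its own centralizer, a lift acting trivially on $\bar F$ lies in $F\,N_\Delta(F)$. Finally, $N_\Delta(F)/\Gamma$ is the normalizer of $P$ for the first kind, and is $P$ for the second.
\end{proof}

In the next tables, $F$ refers to Table \ref{T8} and $k$ is the length of the orbit of $\Gamma$ under $W(F)$. A dagger marks the first kind, and a dash marks a subgroup that is not maximal abelian.

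\begin{table}[ht]
\caption{The $(\ast)$-subgroups of $\Aut(\fre_7)$.}\label{T7}
$\begin{array}{lllll}
\bar F&\cong&F&k&W(\bar F)\\ \hline
\bar F_0&T^7&F_0&120^\dagger&W(\E_7)\\
\bar F_1&2^2\times3^3&F_2&7&S_3\times\SL_3(3)\\
\bar F_2&4^3\times2&F_4&12&2^9.(2^2{:}S_4)\\
\bar F_3&2^7&F_5&56&2^{10}{:}(S_3\times S_3\times\GL_3(2))\\
\bar F_4&2^6&F_6&24&-\\
\bar F_5&2^7&F_7&56&-\\
\bar F_6&4\times2^5&F_8&24&[2^{14}].S_3\\
\bar F_7&2^8&F_9&120&2^7{:}\bW(\E_7)\\
\bar F_8&4^2\times2^3&F_4&4&2^8.(2^4{:}(S_3\times S_3))\\
\bar F_9&2^7&F_{18}&1^\dagger&-\\
\bar F_{10}&2^5&F_{10}&8&-\\
\bar F_{11}&4\times2^4&F_{11}&8&-\\
\bar F_{12}&4^3&F_{19}&1^\dagger&-\\
\bar F_{13}&T^4\times2^2&F_{14}&28&(2^4{:}S_3).W(\F_4)\\
\bar F_{14}&T^3\times2^3&F_{14}&12^\dagger&(2^6{:}\GL_3(2)).W(\B_3)\\
\bar F_{15}&T^2\times2^4&F_{15}&30&(2^5{:}W(\D_4)).W(\B_2)\\
\bar F_{16}&T^1\times2^5&F_{16}&28&S_4\times X\times2\\
\bar F_{17}&T^1\times4^2\times2&F_{19}&7&(2^9.S_4)\times2\\
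\bar F_{18}&T^1\times2^5&F_{15}&2^\dagger&-\\
\bar F_{19}&T^1\times2^6&F_{18}&63&(2^6{:}\bW(\D_6))\times2\\
\bar F_{20}&T^1\times3^3&F_{17}&3^\dagger&(3^3{:}\SL_3(3)).2
\end{array}$
\end{table}

\begin{table}[ht]
\caption{The $(\ast)$-subgroups of $\Aut(\fre_6)$ contained in $\Int(\fre_6)$.}\label{T6i}
$\begin{array}{lllll}
\bar F&\cong&F&k&W(\bar F)\\ \hline
\bar F_0&T^6&F_0&1120^\dagger&W(\E_6)\times2\\
\bar F_1&2^3\times3^2&F_2&13&\GL_3(2)\times\GL_2(3)\\
\bar F_2&3^3&F_{17}&1^\dagger&-\\
\bar F_3&3^4&F_3&40&3^3{:}(3^2{:}(\GL_2(3)\times2))\\
\bar F_4&T^2\times3^2&F_{17}&39&(3^2{:}\GL_2(3)).W(\G_2)\\
\bar F_5&T^2\times2^3&F_{14}&16^\dagger&(2^6{:}\GL_3(2)).W(\G_2)
\end{array}$
\end{table}

\begin{prop}\label{P:inner}
The $(\ast)$-subgroups of $\Aut(\fre_7)$ and $\Int(\fre_6)$, and the Weyl groups of the maximal ones, are as in Tables \ref{T7} and \ref{T6i}.
\end{prop}

\begin{proof}
\emph{Orbits.} The subgroups of the first kind correspond to the subsystems $\A_{p-1}$ orthogonal to $\Psi$. For $F_0,F_{14},\dots,F_{19}$ the roots orthogonal to $\Psi$ form $\E_8$, $\D_4$, $2\A_1$, $\emptyset$, $\A_2$, $\A_1$, $\A_1$. In each case $W^\circ$ is transitive on these subsystems.

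The second kind means that $\Delta\subset M$. For $p=2$ we thus need the orbits on the root involutions of $M$ in $A$. There are no such involutions for $F_0,F_1,F_3,F_{12},F_{13},F_{17}$. The descriptions of $W'$ give one orbit for $F_{14},F_{15},F_{16},F_{18}$, and Witt's theorem gives one for $F_6,F_7,F_9,F_{10}$. Proposition \ref{P:Wframed} gives one orbit for $F_5,F_8$ and two for $F_4$. For $F_{11}$ there is one orbit, because the stabilizer of $B$ is transitive on $B$. The group $F_2$ contains the centers of the factors $\SU(2)$ and $\SU(3)$ of $G^x$, so all its subgroups of order $p$ occur, in one orbit for each $p$.

For $F_{19}$, let $Z(M)=\langle c\rangle$. The noncentral involutions of $A$ form two orbits, the seven squares and their products with $c$. By \eqref{E:flip}, exactly one orbit consists of root involutions. It is the second: otherwise two squares $s,z$ would be adjacent, although $K_z$ contains every square.

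For $p=3$, the second kind requires $3$ to divide $|F/F^\circ|$, so $F$ is $F_2$, $F_3$ or $F_{17}$. For $F_3$ we get the $40$ lines in $V$. For $F_{17}$, the center of a subgroup $\SU(3)\subset M$ has elements of type $3\A_2$, so all $39$ noncentral subgroups of order $3$ in $A$ occur. Each set is one orbit. In all cases the isomorphism type follows from $\bar F=F/(F\cap\Delta)$.

\emph{Maximality.} If $m\neq1$, every abelian group containing $\bar F$ is inner, since an outer automorphism inverts $m$. The graphs in Proposition \ref{P:descent} are compatible with inclusion. So for the second kind, $\bar F$ is maximal exactly when $F$ is.

For the first kind with $(F,p)=(F_{15},2),(F_{18},2),(F_{19},2),(F_{17},3)$ we have $\Gamma\subset Z(M)$, and $W'$ contains a nontrivial element of $\Hom(A/Z(M),\Gamma)$. It acts trivially on $\bar F$ and is not in $W_\Delta$, so $\bar F$ is not maximal. The other groups of the first kind are maximal. Indeed, a larger abelian group would have the same dimension and a component group properly containing theirs. There is no such group in these lists, or in Table \ref{T6o} below.

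\emph{Weyl groups.} For the first kind, Proposition \ref{P:descent} gives $W'.(W^\circ_\Gamma/S_p)$. For the second kind, $W'$ is already transitive on the orbit, and we get $(W'_\Gamma/W_\Delta).W^\circ$. The first factor is found as follows.
\begin{itemize}
\item For $F_9,F_{15},F_{18}$ and $\Gamma=\langle\alpha^\vee(-1)\rangle$ it is $(T_2/\Gamma){:}\bW(\Psi\cap\alpha^\perp)$, where $\Psi\cap\alpha^\perp$ is $\E_7$, $\D_4+\A_1$, $\D_6$.
\item For $F_{14},F_{17},F_{19}$ its order $|W'|/(kp^2)$ shows that it consists of all automorphisms of $A/\Gamma\cong2^4,3^3,4^3$ fixing $Z(M)$ pointwise.
\item For $F_5$ and $F_{16}$ it consists of all automorphisms of $\Omega_1\Omega_2/\Gamma$, respectively $B_1B_2/\Gamma$, preserving the images of the two factors.
\item For $F_4$ and $F_8$ it is read off from Proposition \ref{P:Wframed}. For $F_4$, note that $W_\Delta\cap Y$ has order $2$ if $\Gamma$ meets $\Sigma_1$, and order $4$ if $\Gamma$ meets $\Sigma_2$.
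\item For $F_2$ and $F_3$ it comes from the stabilizer of a line in $\SL_3(p)$ or $\GSp_4(3)$. For $F_3$, the group $W_\Delta$ is generated by the translations by $\Gamma$ and the symplectic transvections with center $\Gamma$.\qedhere
\end{itemize}
\end{proof}

\section{Disconnected simple Lie group of type $\E_6$}

Keep $\Delta\cong\SU(3)$ and $E$ as above. Let $T_\Delta$ be a maximal torus of $\Delta$, and now let $\Gamma\cong2^2$ be its subgroup of exponent $2$. Two adjacent root involutions lie in a maximal torus, where their roots span a subsystem $\A_2$. So they generate a conjugate of $\Gamma$.

The roots trivial on $\Gamma$ are those of $E$, so $C_G(\Gamma)^\circ=ET_\Delta$ and $N_G(\Gamma)=N_G(T_\Delta)$. Only the elements $\pm1$ of $W^\circ=W(\G_2)$ fix $\Gamma$ pointwise. Hence
\[C_G(\Gamma)=\langle ET_\Delta,\nu\rangle,\qquad C_G(\Gamma)/T_\Delta=N_G(\Gamma)/N_\Delta(T_\Delta)=\Aut(\fre_6).\]
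Let $F\supset\Gamma$ be a $(\ast)$-subgroup of $G$. If $F\subset ET_\Delta$, then $T_\Delta\subset F$ and the involutions of $\Gamma$ are of the first kind. Otherwise an element of $F$ inverts $T_\Delta$. Then $F\cap T_\Delta=\Gamma$, and $F$ centralizes no circle in $\Delta$, so the involutions are of the second kind.

\begin{prop}\label{P:outer}
Consider pairs $(F,\Gamma)$ with $\Gamma$ generated by two adjacent root involutions of the second kind. The map $(F,\Gamma)\mapsto\bar F=F/\Gamma$ is a bijection from their $G$-classes to the classes of $(\ast)$-subgroups of $\Aut(\fre_6)$ not contained in $\Int(\fre_6)$. The group $W(\bar F)$ is induced by the pointwise stabilizer of $\Gamma$ in $W(F)$, which has index $6$ in $W(F)_\Gamma$. The group $\bar F$ is maximal abelian exactly when $F$ is. In that case the kernel of this action is $\Hom(F/(F\cap ET_\Delta),\Gamma)\cong2^2$.
\end{prop}

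\begin{proof}
Given $\bar F$, let $\tilde F$ be its preimage in $C_G(\Gamma)$. Choose $y\in\tilde F$ outside $ET_\Delta$, and put $F=\tilde F^y$. The coset $yT_\Delta$ is stable under conjugation by $\tilde F$ and is a single $T_\Delta$-conjugacy class. So $F$ maps onto $\bar F$, with kernel $\Gamma$. The centralizer of $y$ in $C_G(\Gamma)/E$ is abelian, so $[F,F]\subset E\cap\Gamma=1$. Also $\frg^F=\fre_6^{\bar F}$, so $F$ satisfies $(\ast)$ exactly when $\bar F$ does.

Any other abelian lift containing $\Gamma$ contains an element of $yT_\Delta$ and equals its centralizer in $\tilde F$. It is therefore conjugate to $F$ under $T_\Delta$. The construction is compatible with inclusion, and the assertions follow as in Proposition \ref{P:descent}. For the index, note that uniqueness lets us adjust any element of $N_\Delta(T_\Delta)$ by $T_\Delta$ so that it normalizes $F$. For the kernel, note that $t\in T_\Delta$ conjugates $y$ to $t^2y$.
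\end{proof}

\begin{table}[ht]
\caption{The $(\ast)$-subgroups of $\Aut(\fre_6)$ not contained in $\Int(\fre_6)$.}\label{T6o}
$\begin{array}{lllll}
\bar F&\cong&F&k&W(\bar F)\\ \hline
\bar F_6&4^3&F_4&16&2^8.S_4\\
\bar F_7&2\times3^3&F_2&7&\SL_3(3)\\
\bar F_8&2^6&F_5&224&2^8{:}(S_3\times\GL_3(2))\\
\bar F_9&2^5&F_6&32&-\\
\bar F_{10}&2^6&F_7&224&-\\
\bar F_{11}&4\times2^4&F_8&32&[2^{11}].S_3\\
\bar F_{12}&2^7&F_9&1120&2^6{:}W(\E_6)\\
\bar F_{13}&T^1\times2^4&F_{16}&56&2\times X\times2\\
\bar F_{14}&T^2\times2^3&F_{15}&80&(2^4{:}S_4).W(\B_2)\\
\bar F_{15}&T^1\times2^5&F_{18}&336&(2^5{:}S_6)\times2\\
\bar F_{16}&T^4\times2&F_{14}&112&2^2.W(\F_4)
\end{array}$
\end{table}

\begin{prop}
The $(\ast)$-subgroups of $\Aut(\fre_6)$ not contained in $\Int(\fre_6)$, and the Weyl groups of the maximal ones, are as in Table \ref{T6o}.
\end{prop}

\begin{proof}
We go through the root involutions of the second kind found in Proposition \ref{P:inner}. In $F_{10},F_{11},F_{19}$ no two are adjacent. In the other groups the possible $\Gamma$ are:
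\begin{itemize}
\item all four-groups in $F_2$;
\item the four-groups in $\Omega_1$ or $\Omega_2$ meeting $R$ trivially, for $F_4,F_5,F_8$;
\item the anisotropic planes in $R^\perp$, for $F_6,F_7$;
\item those given by the subsystems $\A_2\subset\Psi$, for $F_9,F_{15},F_{18}$;
\item the four-groups meeting $Z(M)$ trivially and lying in $A$ for $F_{14}$, or in $B_1$ or $B_2$ for $F_{16}$.
\end{itemize}
By the descriptions of the Weyl groups, and by Witt's theorem for $F_6,F_7$, they form one orbit in each group.

It remains to take pointwise stabilizers. For $F_9,F_{15},F_{18}$, the stabilizer in $W'$ induces $(T_2/\Gamma){:}W(\Psi')$, where $\Psi'=\E_6,\A_3,\A_5$ consists of the roots of $\Psi$ orthogonal to the subsystem. For $F_{14}$ it induces all automorphisms of $A/\Gamma$ fixing $Z(M)$ pointwise. For $F_5$ and $F_{16}$ it induces all automorphisms of $\Omega_1\Omega_2/\Gamma$ or $B_1B_2/\Gamma$ preserving the images of the two factors. For $F_4$ we get $\mathfrak{sl}(\Omega_2).S_4$, and for $F_2$ we get $\SL_3(3)$. For $F_8$ the order is $9\cdot2^{20}/(32\cdot6\cdot4)=3\cdot2^{12}$, and if $\Gamma\subset\Omega_1$ the group induces $S_3$ on $\Omega_2/R$.
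\end{proof}

This completes the proof of Theorem \ref{T}.

\end{document}
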